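# A short proof of the Duncan–Nguyen second derivative estimate for the $\sigma_k$-Yamabe equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan and Nguyen proved that $W^{2,p}$ solutions of the $\sigma_k$-Yamabe equation are locally $C^{1,1}$ if $p>kn/2$ in the positive case and $p>(k+1)n/2$ in the negative case. We prove both results by one maximum principle argument, applied to the difference between the solution and an average of it. No divergence structure, integral estimate or iteration is needed. The same proof covers arbitrary augmented Hessians and Hölder continuous right-hand sides. Its bound depends on the solution only through a $C^{1,\alpha}$ norm.

## 1. Introduction

For a real symmetric $n\times n$ matrix $X$, let $\sigma_j(X)$ be the $j$-th elementary symmetric function of its eigenvalues, and let $|X|$ be its Frobenius norm. Put $\Gamma_k=\{X:\sigma_1(X),\dots,\sigma_k(X)>0\}$. Throughout, $2\le k\le n$. Write
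$$A_u=D^2u-\frac{|Du|^2}{2u}I .$$

**Theorem 1** (Duncan–Nguyen [DN, Theorems 1.1 and 1.2]). *Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a domain, and let $f\in C^{1,1}_{\rm loc}(\Omega\times(0,\infty)\times\mathbb R^n)$ be positive. Let $u\in W^{2,p}_{\rm loc}(\Omega)$ be a positive solution of*
$$\sigma_k^{1/k}(\pm A_u)=f(x,u,Du),\qquad \pm A_u\in\Gamma_k\qquad\text{a.e.},$$
*where $p>kn/2$ for the sign $+$ and $p>(k+1)n/2$ for the sign $-$. Then $u\in C^{1,1}_{\rm loc}(\Omega)$. For concentric balls $B_R\subset B_{2R}\Subset\Omega$ we have $\|D^2u\|_{L^\infty(B_R)}\le C$, where $C$ depends only on $n,p,R,f$ and an upper bound for $\|\ln u\|_{W^{2,p}(B_{2R})}$.*

We prove a stronger statement. Let $H=H(x,z,\xi)$ be a symmetric-matrix-valued $C^{1,1}$ function on $\Sigma=\overline B_{2R}\times J\times\{|\xi|\le L\}$, where $J$ is a compact interval. We call $H$ *convex in $\xi$* if $\xi\mapsto\langle H(x,z,\xi)e,e\rangle$ is convex for all $x,z$ and all $e\in\mathbb R^n$.

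**Theorem 2.** *Let $p>n$ and $\alpha,\gamma\in(0,1)$. Let $u\in W^{2,p}(B_{2R})\cap C^{1,\alpha}(\overline B_{2R})$, with $(x,u(x),Du(x))\in\Sigma$ for all $x$. Suppose that*
$$A:=D^2u-H(x,u,Du)\in\Gamma_k,\qquad \sigma_k(A)=\psi(x)\qquad\text{a.e. in }B_{2R},\tag{1}$$
*where $\psi\in C^{0,\gamma}(\overline B_{2R})$ is positive. Assume that either*

*(i) $H$ is convex in $\xi$ and $\alpha>1-\frac2k$, or*

*(ii) $\alpha>1-\frac2{k+1}$.*

*Then $\|D^2u\|_{L^\infty(B_R)}\le C$, where $C$ depends only on $n,\alpha,\gamma,R$ and upper bounds for $\|u\|_{C^{1,\alpha}}$, $\|\log\psi\|_{C^{0,\gamma}}$ and $\|H\|_{C^{1,1}(\Sigma)}$.*

*Proof that Theorem 2 implies Theorem 1.* We may take $p<\infty$. Put $\alpha=\gamma=1-n/p$. The conditions $p>kn/2$ and $p>(k+1)n/2$ are exactly the inequalities in (i) and (ii). By Morrey's embedding, $\|\ln u\|_{W^{2,p}}$ controls $\|u\|_{C^{1,\alpha}}$ and $\sup(1/u)$. Hence it also controls $\|\log\psi\|_{C^{0,\alpha}}$ for $\psi=f(x,u,Du)^k$.

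Take $H=\frac{|\xi|^2}{2z}I$. For the sign $+$, apply (i) to $u$, since $H$ is convex in $\xi$ when $z>0$. For the sign $-$, note that $-A_u=A_{-u}$ and apply (ii) to $-u$. ∎

### Previous results

For $H=0$, Urbas proved the estimate for $p>kn/2$ [U2] and then for $p>k(n-1)/2$ [U3]. Duncan and Nguyen extended the method of [U2]. They derive a divergence formula for the linearised operator and test the twice-differenced equation against powers of a discrete Laplacian. They then establish cancellations between third-order terms, case by case, and finish by Moser iteration. Besides Theorem 1, they treat (1) in the following cases [DN, Theorems 1.5, 1.8 and 6.1]:

- $H=H_1(x,z)|\xi|^2I$ with $H_1\ge0$, and $p>kn/2$;
- $H$ a multiple of $I$, or $k=2$, and $p>(k+1)n/2$;
- general $H$ with $k\ge 3$, and $p>kn$.

Duncan [D1, D2] later used the Alexandrov–Bakelman–Pucci estimate instead. For $C^4$ solutions, [D2] requires $p>k(k-1)$ if $H$ and $f$ are convex in $\xi$, and $p>n+k(k-1)$ in general. These exponents are better for small $k$, but they do not give Theorem 1 for large $k$.

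For $H=0$, sharp results are now known. Lyu [Ly] obtains the Hessian bound if $u\in W^{2,k(k-1)/2}$, or if $u\in C^{1,\alpha}$ with $\alpha>1-2/k$, for a class of right-hand sides that includes the positive Hölder ones. See also [P1] for the Hölder threshold. The $k$-Hessian equation treated in these works has no term $H(x,u,Du)$, which is the source of the difficulty in [DN].

### What is new

The main contribution is the proof, given in full in Sections 2–4. It treats all cases together, and $H$ enters through a single Taylor inequality. It also gives more.

- With $\alpha=1-n/p$, Theorem 2 contains all five theorems of [DN] quoted above.
- For general $H$ and $k\ge3$, it lowers their condition $p>kn$ to $p>(k+1)n/2$. It allows $p>kn/2$ for every $H$ that is convex in $\xi$.
- The right-hand side need only be Hölder continuous, and the bound does not involve the $W^{2,p}$ norm.

Section 5, which is not needed for Theorems 1 and 2, treats the endpoint values of $p$ and shows that the exponent in (ii) is sharp. We do not claim that the Sobolev exponents are optimal.

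### The idea and its sources

Let $u_r$ be an average of $u$ at scale $r$. Then $v=(u_r-u)/r^2$ is a weighted mean of $\Delta u$. Jensen's inequality gives, up to a small error, $\sigma_k(A_r)\ge\psi$. At a maximum point of $v$ the reverse inequality almost holds. Near equality in Jensen's inequality forces $\Delta u$ to be almost constant at scale $r$. So $v$ hardly changes with $r$ at that point, and its maximum cannot blow up as $r\to0$.

The use of $(u_r-u)/r^2$ in place of $\Delta u$ goes back to Bedford and Taylor [BT]. It was applied to $W^{2,p}$ solutions in [BD, DK]. Optimising over the radius is familiar from the Kiselman–Legendre transform, as in [BeD]. Closely related devices appear in recent work on the case $H=0$. Lyu [Ly, §§2–3] uses maximising radii, the concavity of $(\sigma_k/\sigma_1)^{1/(k-1)}$, and the count of exponents that gives $1-2/k$. Differentiation in the radius at a spatial maximum is used in [P2]. We claim no priority for these devices.

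## 2. Standard facts and two matrix lemmas

The proof of Theorem 2 uses three classical facts.

**(F1)** [CNS] The set $\Gamma_k$ is an open convex cone, and $\sigma_k=0$ on $\partial\Gamma_k$. If $X\in\overline\Gamma_k$ and $X\le Y$, then $\sigma_k(X)\le\sigma_k(Y)$. Also $|X|\le\operatorname{tr}X$ on $\Gamma_k$, because $2\sigma_2(X)=(\operatorname{tr}X)^2-|X|^2$.

**(F2)** The quotient $\sigma_j/\sigma_{j-1}$ is concave on $\Gamma_j$. (See [HS, Theorem 2.5], and [CNS, §3] for the passage from eigenvalues to matrices.) Hence $\log(\sigma_k/\sigma_1)=\sum_{j=2}^k\log(\sigma_j/\sigma_{j-1})$ is concave on $\Gamma_k$.

**(F3)** (Bony's maximum principle [B, Li].) Let $\varphi\in W^{2,p}$, $p>n$, have a local maximum at $x$. Then for every $\varepsilon>0$, the set $\{D^2\varphi\le\varepsilon I\}$ has positive measure in every neighbourhood of $x$.

**Lemma 3.** *If $X,Y\in\Gamma_k$, $\varepsilon\ge0$ and $X\le Y+\varepsilon I$, then*
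$$\sigma_k(X)\le\sigma_k(Y)+C(n)\,\varepsilon|X|^{k-1}.$$

*Proof.* Let $t$ be the largest number in $[0,\varepsilon]$ with $X-tI\in\overline\Gamma_k$. Then either $X-tI\in\partial\Gamma_k$, or $t=\varepsilon$ and $X-tI\le Y$. In both cases $\sigma_k(X-tI)\le\sigma_k(Y)$ by (F1). Since $t\le\operatorname{tr}X/n\le|X|$, we have $|\sigma_k(X)-\sigma_k(X-tI)|\le C(n)\,t|X|^{k-1}$. ∎

**Lemma 4** (near equality in Jensen's inequality). *Let $X$ be an integrable $\Gamma_k$-valued function on a probability space, with mean $\overline X=\mathbb EX$. Let $s,\kappa>0$. If $\sigma_k(X)\ge s$ a.e. and $\sigma_k(\overline X)\le(1+\kappa)s$, then*
$$\mathbb E\,|\operatorname{tr}X-\operatorname{tr}\overline X|\le2\sqrt\kappa\,\operatorname{tr}\overline X .$$

*Proof.* Since $\Gamma_k$ is open and convex, $\overline X\in\Gamma_k$. Put $\tau=\operatorname{tr}X/\operatorname{tr}\overline X$, so that $\tau>0$ and $\mathbb E\tau=1$. Jensen's inequality and (F2) give
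$$\mathbb E\log\frac{s}{\operatorname{tr}X}\le\log\frac{(1+\kappa)s}{\operatorname{tr}\overline X},$$
and so $\mathbb E(-\log\tau)\le\kappa$. We finish with the standard proof of a Pinsker-type inequality. As $\log\tau\le2(\sqrt\tau-1)$,
$$\mathbb E(\sqrt\tau-1)^2=2\,\mathbb E(1-\sqrt\tau)\le\kappa .$$
Also $\mathbb E(\sqrt\tau+1)^2\le4$. By Cauchy–Schwarz, $\mathbb E|\tau-1|\le2\sqrt\kappa$. ∎

## 3. The average

From now on $u$ is as in Theorem 2, and constants depend only on the data listed there. We consider points $x\in B_{3R/2}$ and radii $0<r\le\min\{1,R/4\}$.

Let $M_s\varphi(x)$ be the mean of $\varphi$ over the ball $B_s(x)$, and define
$$\varphi_r(x)=\int_0^1M_{rt}\varphi(x)\,dt .$$
This is convolution with a radial probability density that is supported in $\{|y|\le r\}$ and bounded by $C(n)r^{-1}|y|^{1-n}$. It commutes with derivatives and fixes affine functions. Since $p>n$, the density lies in $L^{p/(p-1)}$. Thus $\varphi_r$ is continuous whenever $\varphi\in L^p$.

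Put
$$v(x,r)=\frac{u_r(x)-u(x)}{r^2},$$
which is continuous in $(x,r)$. Fix $x$. Let $b(s)=M_s(\Delta u)(x)$, and let $S(s)$ be the mean of $u$ over $\partial B_s(x)$. The divergence theorem gives $S'(s)=s\,b(s)/n$. For $0\le t\le1$, the mass of our density outside the ball of radius $rt$ is
$$P(t)=\int_t^1\Big(1-\frac{t^n}{s^n}\Big)ds=1-t-\frac{t-t^n}{n-1}.$$
By Fubini's theorem, $u_r(x)-u(x)=\int_0^rS'(s)P(s/r)\,ds$. With $q(t)=tP(t)/n$, this reads $v=r^{-1}\int_0^rq(s/r)\,b(s)\,ds$. The polynomial $q$ is positive on $(0,1)$, and $q(1)=0$. Therefore
$$v=\int_0^1q(t)\,b(rt)\,dt,\qquad r\,\partial_rv=-\int_0^1\big(tq(t)\big)'\,b(rt)\,dt.\tag{2}$$

Let $c_n=\int_0^1q>0$, and note that $\int_0^1(tq)'=0$. For every constant $m$, (2) gives
$$|v-c_nm|+|r\,\partial_rv|\le C\int_0^1|b(rt)-m|\,dt\le C\,\big(|\Delta u-m|\big)_r(x).\tag{3}$$
This inequality is the reason for averaging over radii as well as over balls.

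Finally, the divergence theorem applied to $Du-Du(x)$ gives $|M_s(D^2u)(x)|\le Cs^{\alpha-1}$. Since $H$ is bounded, it follows that
$$|v(x,r)|+|A_r(x)|\le Cr^{\alpha-1}.\tag{4}$$

## 4. Proof of Theorem 2

Put $\beta=1+\alpha$ in case (i), and $\beta=2\alpha$ in case (ii). In either case, the hypothesis on $\alpha$ says exactly that $\beta>(k-1)(1-\alpha)$. Define $\delta>0$ by
$$4\delta=\min\{\alpha,\ \gamma,\ \beta-(k-1)(1-\alpha)\}.$$
Using (4), fix $\Lambda>0$ such that
$$2|v(x,r)|\le\Lambda r^{\alpha-1}(R/2)^2\quad\text{for all }x,r.\tag{5}$$

**Proposition 5.** *There are constants $C_*,r_*>0$ with the following property. Let $r\le r_*$, $x_0\in B_R$, $x\in B_{R/2}(x_0)$ and $0<\mu\le\Lambda r^{\alpha-1}$. Suppose that $v(\cdot,r)-\mu|\cdot-x_0|^2$ has a local maximum at $x$, and that $v(x,r)\ge1$. Then*
$$|r\,\partial_rv(x,r)|\le C_*r^{2\delta}\,v(x,r).$$

*Proof.* Write $w=u_r-u=r^2v$ and $h(y)=H(y,u(y),Du(y))$. Then
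$$A_r-A=D^2w-(h_r-h)\quad\text{a.e.}\tag{6}$$
By (4) and the first-order condition at the maximum,
$$|w(x)|+|Dw(x)|\le Cr^{1+\alpha}.\tag{7}$$

*Step 1: the term $H$.* For $y\in B_r(x)$, put $\zeta=(y,u(y))$ and $\xi=Du(y)$. Let $\bar\zeta,\bar\xi$ be their values at $y=x$. Then $|\zeta-\bar\zeta|\le Cr$ and $|\xi-\bar\xi|\le Cr^\alpha$. We have
$$H(\zeta,\xi)-H(\zeta,\bar\xi)\ge H_\xi(\zeta,\bar\xi)\cdot(\xi-\bar\xi)-Cr^\beta I,$$
$$H(\zeta,\bar\xi)-H(\bar\zeta,\bar\xi)\ge H_\zeta(\bar\zeta,\bar\xi)\cdot(\zeta-\bar\zeta)-Cr^2I .$$
The first line follows from convexity in case (i), and from Taylor's theorem in case (ii). This is the only place where the two cases differ. The second line is Taylor's theorem.

Replacing $H_\xi(\zeta,\bar\xi)$ by $H_\xi(\bar\zeta,\bar\xi)$ in the first line costs at most $Cr^{1+\alpha}\le Cr^\beta$. Now add the two lines and average in $y$. The averages of $\zeta-\bar\zeta$ and $\xi-\bar\xi$ are $(0,w(x))$ and $Dw(x)$. So (7) gives
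$$h_r(x)-h(x)\ge-Cr^\beta I.\tag{8}$$

*Step 2: Jensen's inequality is almost an equality.* By (F3), there are points $y\in B_r(x)$, arbitrarily close to $x$, at which (1) and (6) hold and
$$D^2w(y)\le3\mu r^2I\le Cr^\beta I.$$
The functions $A_r$, $h_r$ and $h$ are continuous. Taking such a point $y$ close enough to $x$, we obtain from (6) and (8) that
$$A_r(x)\le A(y)+Cr^\beta I .$$
Since $A_r(x)\in\Gamma_k$ by convexity, Lemma 3 yields
$$\sigma_k(A_r(x))\le\psi(y)+Cr^\beta|A_r(x)|^{k-1}.\tag{9}$$
Let $s=\inf_{B_r(x)}\psi\ge1/C$. Then $\psi(y)\le(1+Cr^\gamma)s$. By (4), the last term in (9) is at most $Cr^{\beta-(k-1)(1-\alpha)}$. Hence
$$\sigma_k(A_r(x))\le(1+Cr^{4\delta})\,s,\qquad\text{while}\qquad\sigma_k(A)\ge s\ \text{ a.e. in }B_r(x).$$

*Step 3: $\Delta u$ is almost constant.* Put $a=\operatorname{tr}A_r(x)>0$. Lemma 4 gives
$$\big(|\operatorname{tr}A-a|\big)_r(x)\le Cr^{2\delta}a .$$
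We have $\Delta u=\operatorname{tr}A+\operatorname{tr}h$, and $|h-h(x)|\le Cr^\alpha$ on $B_r(x)$. So (3), with $m=a+\operatorname{tr}h(x)$, gives
$$|v-c_nm|+|r\,\partial_rv|\le Cr^{2\delta}(a+1).\tag{10}$$
Choose $r_*\le\min\{1,R/4\}$ so that $Cr_*^{2\delta}\le c_n/2$. Since $|m-a|\le C$, the bound on the first term of (10) implies $c_na/2\le v+C$. As $v\ge1$, we get $a+1\le Cv$. The bound on the second term of (10) now gives the claim. ∎

*Proof of Theorem 2.* Fix $r_1\in(0,r_*]$ with $C_*r_1^\delta<\delta/2$. Given $x_0\in B_R$ and $r_0\in(0,r_1)$, let $(x,r)$ be a maximum point of
$$\Phi(x,r)=(1+r^\delta)\,v(x,r)-\Lambda r^{\alpha-1}|x-x_0|^2\qquad\text{on }\ \overline B_{R/2}(x_0)\times[r_0,r_1].$$

Suppose that $\Phi(x,r)>2$ and $r<r_1$. Then $v(x,r)>1$, and $|x-x_0|<R/2$ by (5). Thus Proposition 5 applies, with $\mu=\Lambda r^{\alpha-1}/(1+r^\delta)$. Since $r<r_1$, we have $\partial_r\Phi(x,r)\le0$; this also holds if $r=r_0$. The term $-\Lambda r^{\alpha-1}|x-x_0|^2$ is nondecreasing in $r$, so $\partial_r\big[(1+r^\delta)v\big]\le0$. Therefore
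$$\delta r^\delta v\le-(1+r^\delta)\,r\,\partial_rv\le2C_*r^{2\delta}v,$$
which contradicts the choice of $r_1$.

Hence either $\max\Phi\le2$, or $r=r_1$ and $\max\Phi\le Cr_1^{\alpha-1}$ by (4). In both cases
$$v(x_0,r_0)\le C,$$
with $C$ independent of $x_0$ and $r_0$. If $x_0$ is a Lebesgue point of $\Delta u$, then (2) shows that $v(x_0,r_0)\to c_n\Delta u(x_0)$ as $r_0\to0$. So $\Delta u\le C$ a.e. in $B_R$. Finally, (F1) gives
$$|D^2u|\le\operatorname{tr}A+|h|\le\Delta u+C\quad\text{a.e. in }B_{2R}.\tag{11}$$
This proves Theorem 2, and with it Theorem 1. ∎

## 5. Two complements

### The endpoint exponents

**Corollary 6.** *Let $u\in W^{2,p}(B_{2R})$ solve (1), with $H$ and $\psi$ as above. Suppose that $p=(k+1)n/2$, or that $H$ is convex in $\xi$, $k\ge3$ and $p=kn/2$. Then $u\in C^{1,1}_{\rm loc}(B_R)$.*

In particular, the regularity assertion of Theorem 1 also holds at these values of $p$. In the proof, constants may depend on $u$ itself.

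*Proof.* Take $\alpha=1-n/p>0$, so that now $\beta=(k-1)(1-\alpha)$. By Hölder's inequality,
$$|A_r(x)|\le Cr^{-n/p}\|A\|_{L^p(B_r(x))}=o(r^{\alpha-1})$$
as $r\to0$, uniformly in $x$. Hence the last term in (9) is $o(1)$, and the proof of Proposition 5 gives its conclusion with $o(1)$ in place of $C_*r^{2\delta}$.

Fix $0<\theta<1-\alpha$, and repeat the final argument of Section 4 with
$$\Phi=r^\theta\big(v-\Lambda r^{\alpha-1}|x-x_0|^2\big).$$
At a maximum point with $\Phi>1$ and $r<r_1$, we get $\theta v\le-r\,\partial_rv\le o(1)\,v$. This is impossible if $r_1$ is small. So $v(x_0,r)\le Cr^{-\theta}$ for all $x_0\in B_R$ and $r<r_1$.

Since $q$ has a positive lower bound on $[\frac14,\frac12]$, (2) and (11) now give $M_{r/4}(|D^2u|)(x_0)\le Cr^{-\theta}$. By Morrey's growth theorem [GT, Theorem 7.19], this implies $u\in C^{1,1-\theta}_{\rm loc}(B_R)$. As $1-\theta>\alpha$, Theorem 2 applies on smaller balls. ∎

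### The exponent in (ii) is sharp

The following variant of the Heinz–Lewy example shows that the estimate of Theorem 2(ii) fails at $\alpha=1-\frac2{k+1}$, for all $2\le k\le n$.

Let $d=k-1$ and $0<\varepsilon<1$. On $\mathbb R^d$, define
$$T(\xi)=\Big(\varepsilon+\frac d{d+2}|\xi|^2\Big)^{1/d}\xi .$$
This is a smooth radial diffeomorphism. Direct computation gives $\det DT=\varepsilon+|\xi|^2$ and $DT\ge c|\xi|^{2/d}I$, with $c=c(d)>0$. Integrating the last inequality along a segment gives $|T(\xi)-T(\xi')|\ge c'|\xi-\xi'|^{1+2/d}$, with $c'=c'(d)>0$.

The radial map $T^{-1}$ is the gradient of a smooth convex function $u$ with $u(0)=0$. By the last inequality, $u$ is bounded in $C^{1,\alpha}$ on bounded sets, uniformly in $\varepsilon$, for $\alpha=\frac d{d+2}=1-\frac2{k+1}$.

Regard $u$ as a function on $\mathbb R^n$ depending on the first $d$ variables, and take $H=-(\varepsilon+|\xi|^2)\,e_k\otimes e_k$. Then $A=D^2u-H(Du)$ is positive semidefinite of rank $k$, so $A\in\Gamma_k$. Moreover,
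$$\sigma_k(A)=\frac{\varepsilon+|Du|^2}{\det DT(Du)}=1 .$$
All the data in Theorem 2 stay bounded as $\varepsilon\to0$, but $\partial_1^2u(0)=\varepsilon^{-1/d}\to\infty$.

## References

- [B] J.-M. Bony, *Principe du maximum dans les espaces de Sobolev*, C. R. Acad. Sci. Paris Sér. A 265 (1967), 333–336.
- [BD] Z. Błocki and S. Dinew, *A local regularity of the complex Monge–Ampère equation*, Math. Ann. 351 (2011), 411–416.
- [BeD] R. Berman and J.-P. Demailly, *Regularity of plurisubharmonic upper envelopes in big cohomology classes*, in Perspectives in Analysis, Geometry, and Topology, Progr. Math. 296, Birkhäuser, 2012.
- [BT] E. Bedford and B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976), 1–44.
- [CNS] L. Caffarelli, L. Nirenberg and J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations, III*, Acta Math. 155 (1985), 261–301.
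- [D1] J. A. J. Duncan, *Interior regularity for strong solutions to a class of fully nonlinear elliptic equations*, arXiv:2209.10048.
- [D2] J. A. J. Duncan, *Augmented Hessian equations on Riemannian manifolds: from integral to pointwise local second derivative estimates*, arXiv:2302.07325.
- [DK] S. Dinew and S. Kołodziej, *A priori estimates for complex Hessian equations*, Anal. PDE 7 (2014), 227–244.
- [DN] J. A. J. Duncan and L. Nguyen, *Local pointwise second derivative estimates for strong solutions to the $\sigma_k$-Yamabe equation on Euclidean domains*, Calc. Var. Partial Differential Equations 60 (2021), no. 5; arXiv:2009.06362.
- [GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [HS] G. Huisken and C. Sinestrari, *Convexity estimates for mean curvature flow and singularities of mean convex surfaces*, Acta Math. 183 (1999), 45–70.
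- [Li] P.-L. Lions, *A remark on Bony maximum principle*, Proc. Amer. Math. Soc. 88 (1983), 503–508.
- [Ly] Y. Lyu, *Interior $W^{2,p}$ regularity for the $k$-Hessian equation*, arXiv:2611.25242.
- [P1] *Interior regularity of real and complex $k$-Hessian equations*, preprint, arXiv:2612.06142.
- [P2] *On the Neumann problem for the $k$-Hessian equation in uniformly convex domains*, preprint, arXiv:2612.06290.
- [U2] J. Urbas, *Some interior regularity results for solutions of Hessian equations*, Calc. Var. Partial Differential Equations 11 (2000), 1–31.
- [U3] J. Urbas, *An interior second derivative bound for solutions of Hessian equations*, Calc. Var. Partial Differential Equations 12 (2001), 417–431.
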